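\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theoreme}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemme}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remarque}[proposition]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\cP{\mathcal P}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\eps{\varepsilon}

\begin{document}
\title[Radial wave equations with random data]
{Random data Cauchy theory for radial wave equations on the ball: the regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the radial defocusing wave equation with nonlinearity $|w|^\alpha w$ on the three dimensional ball. For every $\alpha>0$ and $s>\max(0,1-2/\alpha)$, the randomization of any datum in $H^s\times H^{s-1}$ almost surely launches a global solution, which is unique if $\alpha\leq4$. No invariant measure is used. For $2<\alpha\leq 4$, global existence also holds at $s=1-2/\alpha$. Below this exponent, Gaussian data almost surely lose regularity instantaneously. In particular, the H\"older regularity of the Gaussian free field is propagated if and only if $\alpha\leq4$, and for $\alpha>8$ the free field launches no solution in $\cap_{s<1/2}C_tH^s$.
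\end{abstract}
\maketitle

\section{Introduction}
Let $\Theta$ be the unit ball of $\R^3$, and consider the problem
\begin{equation}\label{nlw}
(\partial_t^2-\Delta)w+|w|^\alpha w=0,\quad (w,\partial_tw)|_{t=0}=f=(f_1,f_2),\quad w|_{\R\times\partial\Theta}=0,
\end{equation}
with $\alpha>0$ and real radial data. Burq and Tzvetkov \cite{BT2} solved it globally for $\alpha<3$ and almost every $f$ distributed according to the Gaussian free field. Bourgain and Bulut \cite{BB} reached $\alpha<1+\sqrt5$ by a contraction argument, and proved the convergence of the Galerkin approximations for all $\alpha<4$. These results rely on the Gibbs measure. They therefore concern a single law, and they stop at $\alpha=4$, where the Gibbs measure can no longer be built as a weighted Gaussian measure (see \cite{OTTW}). Our purpose is to do without the invariant measure and to find, in terms of $\alpha$, how rough the random data may be.

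Let $e_n=\sin(n\pi r)/(\sqrt{2\pi}\,r)$, $r=|x|$, be the radial Dirichlet eigenfunctions. Let $H^s(\Theta)$ be the associated radial Sobolev spaces, $\cH^s=H^s\times H^{s-1}$, and let $U(t)f$ be the free wave with data $f$. A \emph{solution} of \eqref{nlw} is a radial function in $L^{\alpha+1}_{t,loc}L^{\alpha+1}(\Theta)$ which satisfies the Duhamel formula. We write
$$
f=\Big(\sum_{n\geq1}a_ne_n,\ \sum_{n\geq1}n\pi b_ne_n\Big),\qquad
f^\omega=\Big(\sum_{n\geq1}a_nh_n(\omega)e_n,\ \sum_{n\geq1}n\pi b_nl_n(\omega)e_n\Big).
$$
Here $h_n,l_n$ are independent, real and centered random variables, whose moments of each order are bounded uniformly in $n$. Set
$$
\gamma_c=1-\frac2\alpha,\qquad s_\alpha=\max(0,\gamma_c).
$$

\begin{theoreme}\label{thm1}
Let $\alpha>0$, $s_\alpha<s<1$ and $f\in\cH^s$. Almost surely, \eqref{nlw} with data $f^\omega$ has a global solution $w\in C(\R;H^s(\Theta))$ such that, for every $\sigma<\min(1,s+2-\alpha(1-s))$,
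$$
w-U(t)f^\omega\in C(\R;H^\sigma(\Theta)),\qquad
\|w(t)-U(t)f^\omega\|_{H^\sigma(\Theta)}\leq C(\omega,\sigma)(1+|t|)^{M(\alpha,s,\sigma)}.
$$
If $\alpha\leq4$, then $rw\in C(\R;C^\gamma([0,1]))$ for every $\gamma<s$, and $w$ is the only solution such that $r^{1-\theta}w\in L^\infty_{t,loc}L^\infty(\Theta)$ for some $\theta>s_\alpha$.
\end{theoreme}

The next result shows that $s_\alpha$ is the threshold. For $0<\sigma<1$, we equip $B^\sigma_{q,\infty}(0,1)$ with the norm $\|g\|_{L^q}+\sup_{0<d<1}d^{-\sigma}\|g(\cdot+d)-g\|_{L^q(0,1-d)}$. Thus $B^\sigma_{\infty,\infty}=C^\sigma$, and $w\in H^\sigma(\Theta)$ implies $rw\in B^\sigma_{2,\infty}$.

\begin{theoreme}\label{thm2}
Let $0<s<1$ and $a_n=b_n=(n\pi)^{-s-1/2}$, and let $h_n,l_n$ be standard Gaussian variables. The following holds almost surely.
\begin{itemize}
\item[(i)] If $\alpha\leq4$ and $s\geq1-2/\alpha$, there is a global solution with $rw\in C(\R;C^\gamma([0,1]))$ for every $\gamma<s$. If $s=1/2$ and $\alpha<4$, it satisfies $\|w(t)\|_{H^\sigma}\leq C(\omega,\sigma)\log(2+|t|)^{1/2}$ for all $\sigma<1/2$.
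\item[(ii)] If $s<1-2/\alpha$, then for all $T>0$, $q\in[1,\infty]$ and
$$
\frac{2(s+1/q)}{\alpha(1-s)}<\sigma<1,
$$
no solution on $[0,T]$ satisfies $rw\in L^\infty((0,T);B^\sigma_{q,\infty}(0,1))$. For large $q$, this range contains exponents $\sigma<s$.
\end{itemize}
\end{theoreme}

\begin{remarque}
The data of \cite{BT2,BB} are those of Theorem~\ref{thm2} with $s=1/2$. For $\alpha<4$ we recover global existence, the logarithmic bound and the smoothing of \cite{BB}, with a uniqueness class valid in the whole range. For $\alpha=4$ there is a global solution in $\cap_{\sigma<1/2}C(\R;H^\sigma)$. For $\alpha>4$, the function $rw$ immediately leaves $C^\sigma$ for all $\sigma>2/\alpha$. For $\alpha>8$ and $4/\alpha<\sigma<1/2$, there is not even a local solution in $L^\infty_tH^\sigma$. So the existence statement of \cite[Theorem 1]{BT2} does not extend to all powers.
\end{remarque}

\begin{remarque}
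For $\alpha\geq2$, the exponent $s_\alpha$ lies half a derivative below the scaling exponent $3/2-2/\alpha$. Theorem~\ref{thm1} gives unique global solutions for $s>0$ in the cubic case, for $s>1/3$ in the quartic case, and for $s>1/2$ in the quintic case.
\end{remarque}

Our existence results come from a deterministic theory. Let $\T=\R/2\mathbb Z$, and let $c^\gamma$ be the closure of $C^\infty(\T)$ in $C^\gamma(\T)$. The \emph{profile} of $f$ is
\begin{equation}\label{profile}
\phi(x)=\frac1{2\sqrt{2\pi}}\sum_{n\geq1}(a_n\sin n\pi x-b_n\cos n\pi x),\qquad x\in\T.
\end{equation}

\begin{theoreme}\label{thm3}
Let $f$ have profile $\phi$.
\begin{itemize}
\item[(i)] Let $\alpha\leq4$, $s_\alpha<\gamma<1$ and $\phi\in C^\gamma$. Then \eqref{nlw} has a unique global solution with $r^{1-\gamma}w\in L^\infty_{t,loc}L^\infty$. On compact time intervals it is a locally Lipschitz function of $\phi$.
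\item[(ii)] Let $2<\alpha\leq4$ and $\phi\in C^\gamma$ for all $\gamma<\gamma_c$. Then there is a global solution with $rw\in C(\R;C^\gamma([0,1]))$ for all $\gamma<\gamma_c$.
\item[(iii)] Let $2<\alpha<4$ and $\phi\in c^{\gamma_c}$. Then there is a unique global solution such that, uniformly on compact time intervals, $r^{2/\alpha}w$ is bounded and tends to $0$ as $r\to0$.
\end{itemize}
\end{theoreme}

\begin{remarque}
Energy methods for random waves go back to \cite{BT3}. The integration by parts which moves a derivative onto the rough wave is due to Oh and Pocovnicu \cite{OP}. With it, Sun and Xia \cite{SX} obtained the condition $s>1-2/\alpha$ on the three dimensional torus. These works use high space integrability of the random wave. This is unavailable here, since the $e_n$ concentrate and the wave has size $r^{s-1}$ at the origin at all times.

Morawetz and flux estimates were combined with random data in \cite{DLM,Br}. The splitting into a small rough solution and a finite energy remainder appears in \cite{GP}. Dodson \cite{Do} used it, together with Morawetz estimates, to treat radial data in the critical Sobolev space of $\R^3$. The class in Theorem~\ref{thm3}(iii) has the same scaling as $\cH^{3/2-2/\alpha}$ and contains it, with half a derivative less. The multiplier of Section~\ref{sec.end} is inspired by the inward energy of Shen \cite{Sh} and by the weighted estimates of Dafermos and Rodnianski \cite{DR}. The instability behind Theorem~\ref{thm2}(ii) is the one found by Lebeau \cite{Le1,Le2} for specially constructed data.
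\end{remarque}

\begin{remarque}
We do not prove uniqueness of the global solutions for $\alpha>4$, nor in Theorem~\ref{thm3}(ii), which is the case of the free field when $\alpha=4$. For $2<\alpha\leq4$, the optimality of $s_\alpha$ refers to the H\"older regularity in Theorem~\ref{thm1}. We do not exclude solutions below the threshold which keep only their Sobolev regularity. For $\alpha\leq2$, see Remark~\ref{rem.neg}.
\end{remarque}

Here is the plan. Section~2 reduces \eqref{nlw} to an equation for the profile. Sections~3 and~4 contain the probabilistic and the linear estimates, and Section~5 the local theory. Global existence is proved in Section~\ref{sec.glob} above the threshold and in Section~\ref{sec.end} at the threshold. Section~\ref{sec.loss} establishes the loss of regularity. By time reversal, we only consider $t\geq0$.

\section{Reduction of the problem}
Set $v=rw$, $F(v)=|v|^\alpha v$, $L_\pm=\partial_t\pm\partial_r$ and $\Box=L_+L_-$. Then \eqref{nlw} reads $\Box v+r^{-\alpha}F(v)=0$ on $(0,1)$, with Dirichlet conditions. The $H^\sigma(\Theta)$ norm of $w$ is equivalent to the $H^\sigma(\T)$ norm of the odd extension of $v$. By \eqref{profile},
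$$
rU(t)f=Z_\phi(t,r):=\phi(t+r)-\phi(t-r).
$$
Let $\langle x\rangle$ be the distance from $x$ to $2\mathbb Z$. For $rS\in L^1((0,T)\times(0,1))$, define
$$
\cP S(t,x)=-\frac12\int_0^t\int_{\langle x-\tau\rangle}^1S(\tau,\rho)\,d\rho\,d\tau,\qquad
\cD S(t,r)=\cP S(t,t+r)-\cP S(t,t-r).
$$
The first integral converges in $L^1(\T)$. The expansion
$\mathbf 1_{\langle x\rangle<\rho}=\rho+\sum_n\frac{2\sin n\pi\rho}{n\pi}\cos n\pi x$
shows that $\cD S$ is the Duhamel integral of $S$.

When $\alpha>4$ we shall need an approximation. For $0\leq\eps\leq1$, put $\varrho=r+\eps$, $N_\eps(v)=\varrho^{-\alpha}F(v)$ and $N=N_0$. We study
\begin{equation}\label{duh}
v=Z_\phi-\cD N_\eps(v),
\end{equation}
which is \eqref{nlw} if $\eps=0$. Equivalently,
\begin{equation}\label{prof}
v(t,r)=\phi_t(t+r)-\phi_t(t-r),\qquad \phi_t=\phi-\cP N_\eps(v)(t,\cdot).
\end{equation}
Up to an irrelevant constant, the Cauchy data at time $t$ have profile $\phi_t(\cdot+t)$.

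We denote by $X^\theta_T$ the space of functions on $[0,T)\times(0,1]$ with finite norm $\sup r^{-\theta}|v|$. We write $g^{[\ell]}$ for the convolution of $g$ with a fixed smooth probability kernel, rescaled to have support in the ball of radius $\ell$.

\section{Probabilistic estimates}
\begin{lemme}\label{proba}
Let $0<s<1$ and $f\in\cH^s$. Almost surely, the profile $\phi^\omega$ of $f^\omega$ belongs to $C^\gamma$ for every $\gamma<s$. For the data of Theorem~\ref{thm2}, almost surely
\begin{equation}\label{modulus}
|\phi^\omega(x)-\phi^\omega(x')|\leq C(\omega)|x-x'|^s\big|\log|x-x'|\big|^{1/2},\qquad |x-x'|\leq1/2.
\end{equation}
\end{lemme}
\begin{proof}
By the Marcinkiewicz--Zygmund and Minkowski inequalities, for $2\leq p<\infty$,
$$
\|\phi^\omega(x)-\phi^\omega(x')\|_{L^p(\Omega)}^2\leq C_p\sum_n(a_n^2+b_n^2)\min(1,n|x-x'|)^2.
$$
In both cases the sum is $O(|x-x'|^{2s})$. The first claim follows from Kolmogorov's criterion. The second is the usual modulus of continuity of a Gaussian process with such increments.
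\end{proof}

\section{Deterministic linear estimates}
\begin{lemme}\label{lin}
Let $0<\theta<1$ and $|S|\leq r^{\theta-2}$. Then $\|\cP S\|_{C^\theta([0,T]\times\T)}\leq C_\theta(1+T)$. If $T\leq1$ and $0<\theta'\leq\theta$, then
$$
\|\cD S\|_{X^{\theta'}_T}\leq2\sup_{t\leq T}\|\cP S(t)\|_{C^{\theta'}}\leq CT^{\theta-\theta'}.
$$
\end{lemme}
\begin{proof}
Splitting the time interval, we may assume $T\leq1$. The increments of $\cP S$ in $t$ and in $x$ are bounded, respectively, by
\begin{gather*}
C\int_t^{t'}\langle x-\tau\rangle^{\theta-1}d\tau\leq C|t-t'|^\theta,\\
C\int_0^1\big|\langle x-\tau\rangle^{\theta-1}-\langle x'-\tau\rangle^{\theta-1}\big|\,d\tau\leq C|x-x'|^\theta.
\end{gather*}
In particular $|\cP S|\leq CT^\theta$, and the last claim follows by interpolation.
\end{proof}

The following variant is needed only for $\alpha=4$.

\begin{lemme}\label{lin4}
If $S$ is supported in a time interval of length at most $1$, then
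$$
|\cD S(t,r)|\leq Cr^{1/2}\Big(\iint|\rho^{3/2}S(\tau,\rho)|^3\,\frac{d\rho\,d\tau}{\rho^2}\Big)^{1/3}.
$$
\end{lemme}
\begin{proof}
For fixed $\rho$, the times $\tau$ which contribute to $\cD S(t,r)$ lie in the symmetric difference of the two arcs $\{\langle t\pm r-\tau\rangle<\rho\}$. This set has measure at most $C\min(r,\rho)$. We conclude by H\"older's inequality, since $\int_0^1\min(r,\rho)\rho^{-5/4}d\rho\leq Cr^{3/4}$.
\end{proof}

A potential $V$ is called \emph{admissible} on $[0,T)$ if $r^2V$ is bounded and tends to $0$ as $r\to0$, uniformly in $t\in[0,T)$.

\begin{lemme}\label{pot}
Let $T<\infty$, let $V$ be admissible on $[0,T)$, and let $\psi\in C^\theta$ with $0<\theta<1$. Then $u=Z_\psi-\cD(Vu)$ has a unique solution in $X^\theta_T$.

Suppose in addition that $\psi\in C^1$, that $|V|\leq Cr^{\beta-2}$ for some $\beta>0$, and that $Vu$ is continuous for $r>0$. Then $u\in C^1([0,T)\times[0,1])$ and $\cP(Vu)(t)\in C^1(\T)$.
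\end{lemme}
\begin{proof}
For each $\eta>0$ we have $|V|\leq\eta r^{-2}+C_\eta$. By Lemma~\ref{lin}, the operator $u\mapsto\cD(Vu)$ has norm at most $C\eta+CC_\eta\tau^{(1-\theta)/2}$ on $X^\theta_\tau$, $\tau\leq1$. This is less than $1/2$ if $\eta$, and then $\tau$, are small. The profile at time $\tau$ lies in $C^\theta$, so we can iterate with the same step.

Under the additional hypotheses, $u\in X^\theta_T$ for all $\theta<1$. Hence $S=Vu$ satisfies $|S|\leq Cr^{-a}$ for some $a<1$. If $\tilde S$ is its odd periodic extension, then $\partial_x\cP S=\frac12\int_0^t\tilde S(\tau,x-\tau)d\tau$ is continuous. Finally, $L_\pm\cD S=\pm2(\partial_x\cP S)(t,t\pm r)$.
\end{proof}

\section{Local well-posedness}
\begin{proposition}\label{lwp}
Let $\alpha>0$, $s_\alpha<\gamma<1$, $\beta=2-\alpha(1-\gamma)>0$ and $\phi\in C^\gamma$. The following holds with constants independent of $\eps\in[0,1]$.
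\begin{itemize}
\item[(a)] For $T=c(1+\|\phi\|_{C^\gamma})^{-C}$, equation \eqref{duh} has a solution in $X^\gamma_T$ with $\|\phi_t\|_{C^\gamma}\leq2\|\phi\|_{C^\gamma}$. The path $(\phi_t)\in C([0,T];C^\gamma)$ is a Lipschitz function of $\phi$ on balls.
\item[(b)] If $\|\phi\|_{C^\gamma}\leq\eta\leq1$ and $(1+T)\eta^\alpha\leq c$, the solution exists on $[0,T]$ and $\|v\|_{C^\gamma([0,T]\times[0,1])}\leq C\eta$. Moreover $\|\phi_t-\phi\|_{C^\theta}\leq C_\theta$ for $0<\theta<\min(1,\gamma+\beta)$.
\item[(c)] Let $v$ be a solution on $[0,T)$, $T<\infty$, which belongs to $X^\theta_{T'}$ for some $\theta>0$ and all $T'<T$. Suppose that $|v/\varrho|^\alpha$ is admissible on $[0,T)$. Then $v\in X^\gamma_T$, it extends beyond $T$, and it is the only solution with these properties.
\end{itemize}
\end{proposition}
\begin{proof}
We have
\begin{equation}\label{nl}
|N_\eps(v)-N_\eps(v')|\leq C\big(\|v\|_{X^\gamma_T}+\|v'\|_{X^\gamma_T}\big)^\alpha r^{\beta-2}|v-v'|.
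\end{equation}
View \eqref{prof} as a fixed point problem in the ball of radius $A=2\|\phi\|_{C^\gamma}$ of $C([0,T];C^\gamma)$. By Lemma~\ref{lin}, the Lipschitz constant is at most $C(1+T)A^\alpha$. It is also at most $CT^{\theta-\gamma}A^\alpha$ if $T\leq1$ and $\gamma<\theta<\min(1,\gamma+\beta)$. This gives (a) and, with another use of Lemma~\ref{lin}, (b).

For (c), write $N_\eps(v)=Vv$ with $V=|v/\varrho|^\alpha$. Lemma~\ref{pot} provides a solution of this linear equation in $X^\gamma_T$. It equals $v$, by uniqueness in $X^{\min(\theta,\gamma)}_{T'}$. Thus $\phi_t$ is bounded in $C^\gamma$, and (a) extends $v$. The difference of two such solutions solves a linear equation with admissible potential and zero data, so it vanishes.
\end{proof}

\section{Global existence above the threshold}\label{sec.glob}
Let $s_\alpha<\gamma<\gamma_0<1$, $\phi\in C^{\gamma_0}$ and $T\geq1$. Let $v$ be the maximal solution of \eqref{duh}, defined on $[0,T^*)$. With $c_0$ a small constant, define $\eta$ by
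$$
\eta':=\eta^{\min(1,\alpha)}=c_0/T.
$$
By mollification we find a smooth $\phi^\flat$ with $\|\phi-\phi^\flat\|_{C^\gamma}\leq\eta$ and $\|\phi^\flat\|_{C^1}\leq CT^M$. Here and below, $M$ depends only on $\alpha,\gamma,\gamma_0$. Let $\zeta$ be the solution on $[0,T]$ with profile $\phi-\phi^\flat$, given by Proposition~\ref{lwp}(b). Set
$$
Y=v-\zeta,\qquad q_\pm=L_\pm Y,\qquad e=\frac{q_+^2+q_-^2}2,\qquad P=\frac{\varrho^{-\alpha}|Y|^{\alpha+2}}{\alpha+2}.
$$
By \eqref{nl} and Lemma~\ref{pot}, $Y$ is of class $C^1$. The following estimate is the main step.

\begin{proposition}\label{energy}
For every $\alpha>0$, uniformly in $\eps\in[0,1]$ and $t<\min(T,T^*)$,
$$
\int_0^1(e+P)(t,r)\,dr+\int_0^t\int_0^1\frac P\varrho\,dr\,d\tau\leq C(\|\phi\|_{C^{\gamma_0}})\,T^M.
$$
\end{proposition}
\begin{proof}
Let $H(a,b)=F(a+b)-F(a)-F(b)$. Multiplying the equation for $Y$ by $q_\pm$, we get
\begin{equation}\label{null}
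L_\mp\frac{q_\pm^2}2+L_\pm P\pm\alpha\frac P\varrho=-\varrho^{-\alpha}H(Y,\zeta)\,q_\pm.
\end{equation}

\emph{Step 1: a correction of the potential energy.} The idea is to integrate by parts the frequencies of $\zeta$ which lie below the local frequency $|Y/\varrho|^{\alpha/2}$ of the nonlinear oscillation. Extend $\zeta$ to $\R^2$ with $\gamma$-H\"older constant $C\eta$. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
$$
\Psi(t,r,Y)=\int_0^Y\chi\big(|\xi|\varrho^{-\gamma_c}\big)\,\varrho^{-\alpha}H\big(\xi,\zeta^{[\ell]}(t,r)\big)\,d\xi,\qquad \ell=\ell(\xi,r)=\Big(\frac\varrho{|\xi|}\Big)^{\alpha/2}.
$$
Put $\kappa=\gamma-\gamma_c>0$. On the support of the integrand we have $|\xi|\geq\varrho^{\gamma_c}$, that is $\ell\leq\varrho$, and so $|\partial_r\ell|\leq C$. Since $\zeta(t,0)=0$, it follows that
$$
|\zeta|+|\zeta^{[\ell]}|\leq C\eta\varrho^\gamma\leq C\eta\varrho^\kappa|\xi|,\qquad
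|\zeta-\zeta^{[\ell]}|\leq C\eta\ell^\gamma\leq C\eta\varrho^\kappa\Big|\frac\xi\varrho\Big|^{1-\alpha/2},
$$
$$
\big|\nabla_{t,r}\big(\zeta^{[\ell(\xi,r)]}\big)\big|\leq C\eta\ell^{\gamma-1}\leq C\eta\varrho^{\kappa}\frac{|\xi|}\varrho.
$$
Moreover $H(\xi,0)=0$, and $|\partial_bH(\xi,b)|\leq C|\xi|^\alpha$ for $|b|\leq C|\xi|$. Therefore, the derivatives being taken at fixed $Y$,
\begin{equation}\label{psi}
|\Psi|+\varrho|\nabla_{t,r}\Psi|\leq C\eta\varrho^\kappa P.
\end{equation}
Next, with $\chi$ and $\ell$ evaluated at $\xi=Y$,
$$
\varrho^{-\alpha}H(Y,\zeta)-\partial_Y\Psi=\chi\varrho^{-\alpha}\big(H(Y,\zeta)-H(Y,\zeta^{[\ell]})\big)+(1-\chi)\varrho^{-\alpha}H(Y,\zeta).
$$
The first term is bounded by $C\eta\varrho^\kappa|Y/\varrho|^{1+\alpha/2}\leq C\eta\varrho^{\kappa-1}P^{1/2}$. In the second one, $|Y|\leq2\varrho^{\gamma_c}$ and $H(Y,\zeta)=\int_0^Y(F'(\xi+\zeta)-F'(\xi))d\xi$. The function $F'$ is homogeneous of degree $\alpha$ and locally H\"older of order $\min(1,\alpha)$. So this term is bounded by $C(\eta\varrho^\kappa)^{\min(1,\alpha)}\varrho^{-2}|Y|$.

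Let $\delta=\min(1/2,\kappa\min(1,\alpha))$ and $\tilde P=P+\Psi(t,r,Y(t,r))$. By \eqref{psi}, $P/2\leq\tilde P\leq2P$ if $c_0$ is small. The chain rule turns \eqref{null} into
\begin{equation}\label{null2}
L_\mp\frac{q_\pm^2}2+L_\pm\tilde P\pm\alpha\frac P\varrho=\mathcal E_\pm,\qquad
|\mathcal E_\pm|\leq C\eta'\varrho^{\delta-1}\Big(e+P+\frac{Y^2}{\varrho^2}\Big).
\end{equation}

\emph{Step 2: energy and Morawetz estimates.} Set
$$
E(t)=\int_0^1(e+2\tilde P)\,dr,\qquad \mathcal K(t)=\int_0^1\Big(\varrho^{\delta-1}e+\frac P\varrho\Big)dr.
$$
Both are finite, since $Y\in C^1$ and $Y(t,0)=0$. Hardy's inequality
$\int\varrho^{\delta-3}Y^2\leq C\int\varrho^{\delta-1}(\partial_rY)^2$ gives $\int|\mathcal E_\pm|dr\leq C\eta'\mathcal K$. Add the two identities \eqref{null2}. Since $q_+^2=q_-^2$ at $r=0$ and $r=1$, we obtain
\begin{equation}\label{dE}
|E'(t)|\leq C\eta'\mathcal K(t).
\end{equation}
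Now subtract them and multiply by $m=(1-r)(1+\varrho^\delta)$. This yields
$$
\frac d{dt}\int_0^1m\frac{q_+^2-q_-^2}2\,dr+m(0)e(t,0)+\int_0^1\Big(m'(e-2\tilde P)+2\alpha m\frac P\varrho\Big)dr\leq C\eta'\mathcal K.
$$
We have $m'\geq\delta\varrho^{\delta-1}-C$, $4|m'|\leq\alpha/\varrho+C$ and $m/\varrho\geq1/\varrho-1$. Hence the last integral is at least $c\mathcal K-CE$. If $c_0$ is small, then on every interval $I=[t_0,t_1]$ of length at most $1$,
$$
\int_I\mathcal K\,dt\leq C\sup_IE.
$$
By \eqref{dE}, this implies $\sup_IE\leq(1+C\eta')E(t_0)$. As $\eta'T=c_0$, iteration gives $E(t)\leq CE(0)$ and $\int_0^t\mathcal K\leq CTE(0)$. Finally, $E(0)\leq C(1+\|\phi^\flat\|_{C^1})^{\alpha+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(i)]
Rename $\gamma_0$ the exponent of the statement. Take $\eps=0$, suppose $T^*<\infty$ and choose $T>T^*$. Proposition~\ref{energy} gives
\begin{equation}\label{sup}
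|v|\leq|\zeta|+|Y|\leq C(r^\gamma+r^{1/2})\quad\text{on }[0,T^*).
\end{equation}
If $\alpha<4$, this shows that $|v/r|^\alpha$ is admissible on $[0,T^*)$.

If $\alpha=4$, then $\gamma>1/2$. So $b=r^{-1/2}|v|$ is bounded, and $\iint b^6r^{-2}drdt<\infty$ by Proposition~\ref{energy}. Note that $r^{3/2}|N(v)|=b^5$. Restarting at a time $t_0$ close to $T^*$, we get from Lemma~\ref{lin4}
$$
\sup_{t<T^*}b(t,r)\leq C(t_0)\,r^{\gamma-1/2}+C\Big(\int_{t_0}^{T^*}\int_0^1b^{15}\,\frac{d\rho\,d\tau}{\rho^2}\Big)^{1/3}.
$$
The last term tends to $0$ as $t_0\to T^*$. Hence $|v/r|^4=b^4r^{-2}$ is again admissible.

In both cases, Proposition~\ref{lwp}(c) contradicts $T^*<\infty$. Uniqueness and Lipschitz dependence follow from the same proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{proba}, we may fix $\omega$ such that $f^\omega\in\cH^s$ and $\phi=\phi^\omega\in C^{\gamma_0}$ for all $\gamma_0<s$. We write
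$$
v-Z_\phi=(Y-Z_{\phi^\flat})-\cD N_\eps(\zeta).
$$
Recall that $C^\theta(\T)\subset H^\sigma(\T)$ for $\sigma<\theta$. Propositions~\ref{energy} and~\ref{lwp}(b) give, uniformly in $\eps$,
\begin{equation}\label{poly}
\|(v-Z_\phi)(t)\|_{H^\sigma}\leq CT^M,\qquad t<\min(T,T^*),\quad \sigma<\min(1,\gamma+2-\alpha(1-\gamma)).
\end{equation}
Here $\gamma$ may be taken arbitrarily close to $s$. If $\alpha\leq4$, the theorem follows from \eqref{poly}, Theorem~\ref{thm3}(i) and Lemma~\ref{lin}.

Let $\alpha>4$. For $\eps>0$, the bound \eqref{sup} makes $|v/\varrho|^\alpha$ bounded, so the solution $v_\eps$ of \eqref{duh} is global. On each $[0,T]$, the functions $\zeta_\eps$ are bounded in $C^\gamma$, and $\nabla_{t,r}Y_\eps$ is bounded in $L^\infty_tL^2_r$. Thus $v_\eps$ converges locally uniformly to some $v$, along a sequence $\eps\to0$. The bound
$$
r|N_\eps(v_\eps)|\leq CP_\eps^{\frac{\alpha+1}{\alpha+2}}+Cr^{\gamma-1}
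$$
gives uniform integrability, so $rN_\eps(v_\eps)\to rN(v)$ in $L^1((0,T)\times(0,1))$. Therefore $v/r$ is a solution. It inherits \eqref{poly}, and continuity in $H^\sigma$ follows by interpolation.
\end{proof}

We close this section with the logarithmic bound. It is the only statement for which we use the Gibbs measure, through the argument of Bourgain \cite{Bo} as in \cite{BT2}.

\begin{proposition}\label{log}
Let $\alpha<4$, and consider the data of Theorem~\ref{thm2} with $s=1/2$. Almost surely, $\|w(t)\|_{H^\sigma}\leq C(\omega,\sigma)\log(2+|t|)^{1/2}$ for all $\sigma<1/2$.
\end{proposition}
\begin{proof}
Fix $\gamma\in(\max(s_\alpha,\sigma),1/2)$ with $(\alpha+2)(1-\gamma)<3$. We work in $c^\gamma$ modulo constants. Let $\mu$ be the law of $\phi^\omega$, and let $\Phi(t)\phi=\phi_t(\cdot+t)$ be the global flow. The function $W(\phi)=\frac1{\alpha+2}\|f_1\|_{L^{\alpha+2}(\Theta)}^{\alpha+2}$ is finite and continuous.

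Let $S_k$ be the Fej\'er multiplier $(1-n/k)_+$, and let $\Phi_k$ be the flow of $(\partial_t^2-\Delta)w+S_kF(S_kw)=0$. It is the product of a finite dimensional Hamiltonian flow and of rotations of the high modes. By Liouville's theorem it preserves $e^{-W(S_k\phi)}d\mu$. Its profile equation is \eqref{prof}, with $\cP N(v)$ replaced by $S_k\cP N(S_kv)$.

The $S_k$ have norm at most $1$ on $c^\gamma$, and they converge to the identity uniformly on compact sets. So the contraction of Proposition~\ref{lwp}(a) is uniform in $k$. It shows that $\Phi_k(t)\phi_k\to\Phi(t)\phi$ on the local interval whenever $\phi_k\to\phi$. Iterating along the global solution, we get this for all $t$. By dominated convergence, $\Phi(t)$ preserves $\mu_G=e^{-W}\mu$.

Fernique's theorem and Proposition~\ref{lwp}(a) now give, for $\lambda\geq1$,
$$
\mu_G\Big(\sup_{|t|\leq2^j}\|\Phi(t)\phi\|_{C^\gamma}>2\lambda\Big)\leq C2^j\lambda^Ce^{-c\lambda^2}.
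$$
Take $\lambda=D\sqrt j$ with $D$ large and apply the Borel--Cantelli lemma. The measures $\mu_G$ and $\mu$ have the same null sets.
\end{proof}

\section{Global existence at the threshold}\label{sec.end}
In this section $2<\alpha\leq4$. The rough part of the data need no longer be small in a scale invariant norm, and we cannot subtract a global small solution. Instead we localize the energy of the incoming waves. Each frequency of the data is counted in this energy only when it comes close enough to the origin.

\begin{proposition}\label{endpoint}
Let $\nu\geq0$ be small enough in terms of $\alpha$, with $\nu>0$ if $\alpha=4$, and let $\gamma=\gamma_c-\nu^2$. If $\phi\in C^1$ and $\|\phi\|_{C^\gamma}\leq A$, then the solution given by Theorem~\ref{thm3}(i) satisfies
$$
|v(t,r)|\leq C(A,\nu)\,r^{\gamma_c-2\nu},\qquad 0\leq t\leq1/2.
$$
If $\nu=0$ and $\phi$ runs over the mollifications of a fixed element of $c^{\gamma_c}$, then $r^{-\gamma_c}v\to0$ as $r\to0$, uniformly in $t\leq1/2$ and in $\phi$.
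\end{proposition}
\begin{proof}
By Lemma~\ref{pot}, $v\in C^1$. Extend it oddly across $r=1$ and work in
$$
\mathcal T=\{0\leq t\leq T,\ r>0,\ t+r\leq3/2\},\qquad T\leq1/2.
$$
There $\Box v+d^{-\alpha}F(v)=0$, where $d=\min(r,2-r)\in[r/3,r]$. For a large constant $D$, set
$$
K(r)=Dr^{-\nu},\qquad \ell(r)=\frac r{K(r)},\qquad \zeta=\big(\phi-\phi^{[\ell(r)]}\big)(t+r),
$$
$$
u=v-\zeta,\qquad q=L_+u,\qquad P=\frac{d^{-\alpha}|u|^{\alpha+2}}{\alpha+2}.
$$
Below, constants may depend on $A$ and $\nu$, but not on $D$. We have
\begin{equation}\label{in}
L_-\frac{q^2}2+L_+P+\alpha\frac{d'}dP=Sq,\qquad S=-\Box\zeta-d^{-\alpha}\big(F(u+\zeta)-F(u)\big).
\end{equation}
The size of the data at scale $R\leq2$ is measured by
$$
a(R)=R^{\gamma-\gamma_c}\sup_{|x-x'|\leq4R}\frac{|\phi(x)-\phi(x')|}{|x-x'|^\gamma}\leq AK(R)^\nu.
$$
Observe that $L_-$ annihilates functions of $t+r$, and that $|\ell'|+r|\ell''|\leq C\ell/r$. With $a=a(r)$ and $K=K(r)$, we therefore get
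\begin{equation}\label{zeta}
\begin{gathered}
|\zeta|\leq CaK^{-\gamma}r^{\gamma_c},\qquad |\Box\zeta|\leq CaK^{1-\gamma}r^{\gamma_c-2},\\
|u(0,r)|\leq Car^{\gamma_c},\qquad |q(0,r)|\leq CaK^{1-\gamma}r^{\gamma_c-1}.
\end{gathered}
\end{equation}

We use the coordinates $(y,r)$, where $y=t-r$, and we restrict all integrals to $\mathcal T$. A cell of size $R\leq2$ is a set $\mathcal C(y_0,R)=\{y_0-R\leq y\leq y_0,\ R/2\leq r\leq R\}$. Define the scale invariant quantity
$$
\mathsf e(y_0,R)=R^{1-2\gamma_c}\Big(\int_{R/2}^Rq^2\big|_{y=y_0}dr+\frac1R\iint_{\mathcal C(y_0,R)}P\Big).
$$
Let $p=4/\alpha+1/2$. We claim that, if $D$ is large,
\begin{equation}\label{boot}
\mathsf e(y_0,R)\leq K(R)^p\quad\text{for all }y_0,R.
\end{equation}
Since $q$ and $P$ are bounded and $\gamma_c\leq1/2$, the supremum of $\mathsf e/K^p$ is continuous in $T$ and vanishes at $T=0$. It thus suffices to assume \eqref{boot} and to improve it by a factor $1/2$.

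\emph{Step 1: the error on one cell.} We show that for some $p'\in(0,p)$ depending only on $\alpha$,
\begin{equation}\label{cell}
\iint_{\mathcal C(y_0,R)}|Sq|+\int_{R/2}^R(q^2+P)\big|_{t=0}dr\leq CR^{2\gamma_c-1}a(R)K(R)^{p'}.
\end{equation}
Write $a=a(R)$ and $K=K(R)$, and rescale to $R=1$ by $u\mapsto R^{-\gamma_c}u(R\,\cdot)$. Let $\Pi(y)=\int_{1/4}^1P\,dr$. By \eqref{boot},
$$
\int_{1/4}^1q^2dr\leq CK^p\quad\text{for all }y,\qquad \int_{y_0-1}^{y_0}\Pi\,dy\leq CK^p.
$$
Consider a ray $y=\mathrm{const}$ which meets the cell inside $\mathcal T$. Its part in $\mathcal T\cap\{1/4\leq r\leq1\}$ is a segment which either covers $1/4\leq r\leq1/2$ or starts at $t=0$. In both cases it contains a point where $|u|^{\alpha+2}\leq C(\Pi+a^{\alpha+2})\leq C(\Pi+K^p)$. Integrating $L_+|u|^{2+\alpha/2}$ from this point, we find $|u|^{2+\alpha/2}\leq C(\Pi+K^p)$ on the segment. With $\kappa=\frac{\alpha-2}{\alpha+4}\leq\frac14$, it follows that
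$$
\int_{1/2}^1|u|^\alpha|q|\,dr\leq C\sup|u|^{\alpha/2-1}\,\Pi^{1/2}K^{p/2}\leq C(\Pi+K^p)^{1/2+\kappa}K^{p/2}.
$$
We integrate in $y$, using Jensen's inequality and \eqref{zeta}. The rescaled left-hand side of \eqref{cell} is then at most
$$
C\big(aK^{1-\gamma+p/2}+aK^{p+p\kappa-\gamma}+a^{\alpha+1}K^{p/2}+a^2K^{2-2\gamma}+a^{\alpha+2}\big).
$$
For $\gamma=\gamma_c$, all the exponents of $K$ are less than $p$, because $4/\alpha<p<1+4/\alpha$. Since $a\leq AK^\nu$, this proves \eqref{cell} for small $\nu$.

\emph{Step 2: a weighted inequality.} Fix $(y_0,R)$ and consider
$$
\mathcal R=\mathcal T\cap\{y\leq y_0,\ t+r\leq y_0+2R\}.
$$
In $\mathcal R$, the function $\tau=y_0+2R-y$ satisfies $\tau\geq2\max(r,R)$, $L_+\tau=0$ and $L_-\tau=-2$. Let $h=e^{-C_0t}(r/\tau)^2$ with $C_0=3+2\alpha$. Then $L_-h\leq0$ and, because $\alpha>2$,
$$
\alpha\frac{d'}dh-L_+h=\Big(C_0+\alpha\frac{d'}d-\frac2r\Big)h\geq c\,\frac hr.
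$$
Hence \eqref{in} implies
$$
L_-\Big(\frac{hq^2}2\Big)+L_+(hP)+c\,\frac{hP}r\leq h|Sq|.
$$
Integrate over $\mathcal R$. There is no flux through $r=0$. The fluxes through the future boundaries are nonnegative, and the one through $y=y_0$ is $\int hq^2dr$. As $h\geq c$ on $\mathcal C(y_0,R)$, we obtain
$$
R^{2\gamma_c-1}\mathsf e(y_0,R)\leq C\int_{\mathcal R\cap\{t=0\}}h(q^2+P)\,dr+C\iint_{\mathcal R}h|Sq|.
$$
For dyadic $\rho$ and $\sigma\gtrsim\max(\rho,R)$, the part of $\mathcal R$ where $r\sim\rho$ and $\tau\sim\sigma$ is covered by $O(\sigma/\rho)$ cells of size $\rho$. On this part $h\leq C(\rho/\sigma)^2$. Applying \eqref{cell} and summing in $\sigma$, we get
\begin{equation}\label{sum}
\mathsf e(y_0,R)\leq C\sum_{\rho\leq2\text{ dyadic}}\min\Big(1,\frac\rho R\Big)\Big(\frac R\rho\Big)^{1-2\gamma_c}a(\rho)K(\rho)^{p'}.
\end{equation}
Our assumptions on $\nu$ ensure that $0<1-2\gamma_c+\nu(p'+\nu)<1$ and $p'+\nu<p$. So the right-hand side is at most $CK(R)^{p'+\nu}\leq\frac12K(R)^p$ if $D$ is large. This proves \eqref{boot} for $T=1/2$.

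\emph{Step 3: conclusion.} Integrate $q$ along the outgoing ray through $(t,r)$. This ray starts either at $r=0$, where $u=0$, or at $t=0$. By \eqref{zeta},
$$
r^{-\gamma_c}|v(t,r)|\leq Ca(r)+\sum_{j\geq0}2^{-j\gamma_c}\,\mathsf e(t-r,2^{-j}r)^{1/2}.
$$
Since $p<4$, the first claim follows from \eqref{boot}. In the setting of the second claim, $K=D$ and $a(\rho)\to0$ uniformly as $\rho\to0$. Then \eqref{sum} shows that $\mathsf e(y_0,R)\to0$ uniformly as $R\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}(ii), (iii)]
Let $v^j$ be the global solutions with profiles $\phi^{[1/j]}$. Their profiles remain in $C^1$ by Lemma~\ref{pot}. Suppose that at time $k/2$ these profiles are bounded, uniformly in $j$, in every $C^\gamma$ with $\gamma<\gamma_c$. For every small $\nu>0$, Proposition~\ref{endpoint} gives
$$
|N(v^j)|\leq Cr^{\gamma_c-2(\alpha+1)\nu-2}\quad\text{for }k/2\leq t\leq(k+1)/2.
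$$
By Lemma~\ref{lin}, the profiles are then bounded in $C^\gamma([k/2,(k+1)/2]\times\T)$ for every $\gamma<\gamma_c$. By induction this holds for all $k$. Ascoli's theorem and dominated convergence yield (ii).

For (iii), we take $\nu=0$. We obtain a solution on $[0,1/2]$ for which $r^{-\gamma_c}v$ is bounded and tends to $0$ uniformly as $r\to0$. Thus $|N(v)|\leq\eta r^{\gamma_c-2}+C_\eta$ for every $\eta>0$. By Lemma~\ref{lin}, $\phi_{1/2}\in c^{\gamma_c}$, and we can iterate. The difference of two solutions in the stated class lies in $X^{\gamma_c}_T$ and solves a linear equation with admissible potential. It vanishes by Lemma~\ref{pot}.
\end{proof}

Theorem~\ref{thm2}(i) now follows from Lemma~\ref{proba}, Theorem~\ref{thm3}(i), (ii) and Proposition~\ref{log}.

\section{Loss of regularity below the threshold}\label{sec.loss}
We now assume $0<s<1-2/\alpha$, so that $\alpha>2$. Let $y$ solve $y''+F(y)=0$ with $y(0)=1$, $y'(0)=0$, and let $\mathsf p$ be half its period. The function $Q=F'(y)$ is $\mathsf p$-periodic. Consider Hill's equation
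\begin{equation}\label{hill}
g''+(k^2+Q(\tau))g=0.
\end{equation}
Let $g(\tau,k)$ be the solution with data $(0,1)$, and let $\mathcal M(k)$ be the monodromy matrix. Define $\lambda\geq0$ by requiring $e^{\lambda\mathsf p}$ to be the supremum over $k\in\R$ of the spectral radius of $\mathcal M(k)$.

We use the following theorem of Hochstadt \cite{Ho} (see also \cite{Go}). \emph{If $V$ is real, continuous and periodic, and if at most one bounded instability interval of $-\partial_\tau^2+V$ is nonempty, then $V''=3V^2+c_1V+c_2$ for some constants $c_1,c_2$.}

\begin{lemme}\label{floquet}
We have $0<\lambda<\infty$, and the following holds.
\begin{itemize}
\item[(a)] Let $\kappa>0$. If $(\partial_\tau^2-\partial_\xi^2+Q)u=S$ in $\{\tau\geq0,\ \tau+|\xi|\leq\Lambda\}$ with zero Cauchy data, then
$$
\|u(\tau)\|_{L^\infty}\leq C_\kappa\Lambda^{1/2}\int_0^\tau e^{(\lambda+\kappa)(\tau-\tau')}\|S(\tau')\|_{L^\infty}d\tau'.
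$$
\item[(b)] Let $0<\lambda'<\lambda$. There are a nontrivial compact interval $I\subset(0,\infty)$ and $c>0$ such that $|g(\tau,k)|\geq ce^{\lambda'\tau}$ whenever $k\in I$ and $|\tau-j\mathsf p|\leq c$ for some integer $j\geq1$.
\end{itemize}
\end{lemme}
\begin{proof}
The function $y'$ is an antiperiodic solution of \eqref{hill} for $k=0$, with one zero in $[0,\mathsf p)$. By the oscillation theorem \cite{MW}, $0$ is an endpoint of the first bounded instability interval of $-\partial_\tau^2-Q$, and all the later ones lie in $(0,\infty)$. If $\lambda=0$, these later intervals are empty, so $V=-Q$ solves Hochstadt's equation. Since $\alpha>2$, we have $V=V'=V''=0$ at a zero of $y$. This forces $c_2=0$ and then $V\equiv0$, which is absurd. Hence $\lambda>0$.

For large $|k|$, the quantity $g'^2+k^2g^2$ grows at most at the rate $C/|k|$. For bounded $k$, triangularization gives $\|\mathcal M(k)^j\|\leq Cje^{\lambda j\mathsf p}$. Thus $\lambda<\infty$, and the propagator of $\partial_\tau^2-\partial_\xi^2+Q$ on $H^1(\R)\times L^2(\R)$ has norm at most $C_\kappa e^{(\lambda+\kappa)(\tau-\tau')}$. To get (a), extend $S$ by zero, and use finite speed of propagation and $H^1\subset L^\infty$.

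The zeros of $g(\mathsf p,\cdot)$ are isolated. We can therefore choose $I$ on which $g(\mathsf p,k)\neq0$ and $\mathcal M(k)$ has an eigenvalue $z$ with $|z|>e^{\lambda'\mathsf p}$. Then
$$
|g(j\mathsf p,k)|=\Big|g(\mathsf p,k)\frac{z^j-z^{-j}}{z-z^{-1}}\Big|\geq c|z|^j.
$$
Since $|\partial_\tau g|\leq C|z|^j$ for $|\tau-j\mathsf p|\leq1$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(ii)]
Let $w=v/r$ be any solution on $[0,T]$. In the region $\{t<r<1-t\}$, the term $\cD N(v)(t,r)$ is half the integral of $N(v)$ over the backward characteristic triangle. As $N(v)$ is integrable away from $r=0$, the function $v$ is continuous in this region. We only work there.

\emph{Step 1: choice of scales.} Let $\vartheta=\alpha(1-s)/2>1$ and fix $0<\delta<\min(s,1-s)$. For dyadic $R\to0$, set
$$
L=R^{1-\vartheta}\to\infty,\qquad J=[R,R+RL^{-\delta}],\qquad A(r)=rf_1^\omega(r),\qquad m(r)=|A(r)/r|^{\alpha/2}.
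$$
Let $\Omega_R$ be the event that $|A(R)|\geq R^s/|\log R|$ and that $A$ has modulus of continuity $d^s|\log d|$ for $d\leq R$. It depends only on $(h_n)$. Let $\Omega_R'\subset\Omega_R$ be the event that $\phi=\phi^\omega$ also has this modulus. The variable $A(R)$ is Gaussian with variance at least $cR^{2s}$. Together with \eqref{modulus}, this shows that the probability of $\Omega'_R$ tends to $1$.

Below, $o(1)$ is uniform in $r_0\in J$, in $\omega$ within these events, and in the solution. On $\Omega_R$, for $r_0\in J$,
\begin{equation}\label{scales}
|A(r_0)|=R^sL^{o(1)},\qquad m(R)=R^{-1}L^{1+o(1)},\qquad \frac{m(r_0)}{m(R)}=1+O(L^{-\delta s/2}).
\end{equation}
Choose $\lambda'\in(0,\lambda)$ with $\lambda'(s-\delta)\geq\lambda(s-5\delta/4)$, and let $I$ be given by Lemma~\ref{floquet}(b). Let $j$ be the largest integer with $e^{\lambda j\mathsf p}\leq L^{s-\delta}$. Put
$$
t_R=\frac{j\mathsf p}{m(R)},\qquad d_R=\frac{d_0}{m(R)},\qquad d_0=\frac1{\max I}.
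$$

\emph{Step 2: linearization.} Assume $\Omega_R'$. Fix $r_0\in J$, and write $A_0=A(r_0)$, $m_0=m(r_0)$. In the variables $\tau=m_0t$, $\xi=m_0(r-r_0)$, define $u$ and $u^0$ by
$$
v=A_0\big(y(\tau)+u(\tau,\xi)\big),\qquad Z_\phi=A_0\big(1+u^0(\tau,\xi)\big).
$$
We work in the triangle of Lemma~\ref{floquet}(a), with $\Lambda=j\mathsf p+2d_0+1=O(\log L)$. In the original variables it has size $RL^{-1+o(1)}$. So it lies in $\{t<r<1-t,\ t<T\}$ for small $R$, and $|u^0|\leq L^{-s+o(1)}$ on it. Since $\kappa$ is arbitrary, Lemma~\ref{floquet}(a) holds there with the kernel $L^{o(1)}e^{\lambda(\tau-\tau')}$.

The function $u$ has the same Cauchy data as the free wave $u^0$. As long as $|u|\leq1$,
$$
(\partial_\tau^2-\partial_\xi^2+Q)u=F(y)+Qu-(r_0/r)^\alpha F(y+u)=O\big(u^2+L^{-1+o(1)}\big).
$$
Let $u^1$ solve $(\partial_\tau^2-\partial_\xi^2+Q)u^1=0$ with these data. The lemma, applied to $u^1-u^0$, gives $|u^1|\leq L^{-s+o(1)}e^{\lambda\tau}$. Suppose that $|u-u^1|\leq L^{-s}e^{\lambda\tau}$ up to some time. Then $|u|\leq L^{-\delta+o(1)}$ up to that time, and the lemma gives
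$$
|u-u^1|\leq L^{o(1)}\big(L^{-2s}e^{2\lambda\tau}+L^{-1}e^{\lambda\tau}\big)\leq L^{-s-\delta+o(1)}e^{\lambda\tau}.
$$
By continuity, this bound holds in the whole triangle. Let $\tau_0=m_0t_R$, which equals $j\mathsf p+o(1)$ by \eqref{scales}. We have shown that
\begin{equation}\label{incr}
v(t_R,r_0+d_R)-v(t_R,r_0)=G(r_0)+O\big(R^sL^{-2\delta+o(1)}\big),
\end{equation}
where $G(r_0)=A_0\big(u^1(\tau_0,m_0d_R)-u^1(\tau_0,0)\big)$ depends only on the data.

\emph{Step 3: the unstable frequencies are excited.} Condition on $(h_n)$, in $\Omega_R$. This fixes $A$, $m$, $t_R$ and $d_R$. Solving for $u^1$ by Fourier series, we see that $G(r_0)$ is a constant plus
$$
\frac2{\sqrt{2\pi}}\sum_nl_n\,\frac{(n\pi)^{1/2-s}}{m_0}\,g\Big(\tau_0,\frac{n\pi}{m_0}\Big)\sin\frac{n\pi d_R}2\,\cos n\pi\Big(r_0+\frac{d_R}2\Big).
$$
To bound the variance from below, keep the $n$ with $n\pi/m_0\in I$. For them the sine is bounded below. The sum of the squared cosines is at least $cm_0-C/R\geq cm_0/2$. By Lemma~\ref{floquet}(b), the Gaussian variable $G(r_0)$ has standard deviation at least
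$$
cm_0^{-s}e^{\lambda'\tau_0}\geq R^sL^{-5\delta/4+o(1)}.
$$
Hence $|G(r_0)|\geq R^sL^{-3\delta/2}$ with conditional probability $1-o(1)$.

By Fubini's theorem and Markov's inequality, the following event has probability $1-o(1)$: $\Omega'_R$ holds, and this lower bound is valid on at least half of $J$. This event does not depend on the solution. Almost surely, for each rational $\delta$, it occurs for infinitely many dyadic $R$. For such small $R$, \eqref{scales} and \eqref{incr} give
$$
d_R^{-\sigma}\|v(t_R,\cdot+d_R)-v(t_R,\cdot)\|_{L^q(J)}>R^{s+1/q-\sigma\vartheta}L^{-3\delta}.
$$
By continuity of $v$, the same inequality holds for $t$ near $t_R$, and $t_R\to0$. If $\sigma\vartheta>s+1/q$ and $\delta$ is small, the right-hand side tends to infinity. Therefore $v\notin L^\infty((0,T);B^\sigma_{q,\infty})$.
\end{proof}

\begin{remarque}\label{rem.neg}
If one takes $s\leq0$ in the data of Theorem~\ref{thm2}, there is almost surely no solution at all, for any $\alpha>0$. Indeed, a solution makes $Z_\phi=v+\cD N(v)$ locally integrable. Testing against a function of $t-r$, we find that $\phi$ is integrable on some interval. Its Abel means then converge almost everywhere on that interval. But at each fixed point these means are Gaussian variables whose variance tends to infinity, so they converge with probability zero. Fubini's theorem gives the claim. Thus $s_\alpha=0$ cannot be lowered when $\alpha\leq2$.
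\end{remarque}

\end{document}
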